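\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\pms}{\mathcal{P}}
\newcommand{\ls}{\mathcal{L}}
\newcommand{\tow}{\mathcal{T}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Mab}{M_\rho^{\mathrm{ab}}}
\newcommand{\Mbar}{\overline{M}_\rho}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A toric model for the parabolic projection]{A toric model for the parabolic projection and the intersection cohomology of moduli spaces of vector bundles on curves}
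\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, 14D20; Secondary 55N33, 14M25}
\keywords{Vector bundles, Intersection cohomology, Decomposition Theorem, Toric varieties}

\begin{document}

\begin{abstract}
Felisetti, Szenes and Trapeznikova worked out the Decomposition Theorem for the map from a parabolic moduli space to the moduli space of semistable degree-0 bundles on a curve, and deduced a recursion for the intersection Betti numbers of the latter. We give a short proof of both results, in every rank and every genus $g\ge2$. The supports are found by covering the fibers with a smooth projective family. Near a sum of distinct stable bundles the map is toric, and this gives the cohomology ring of the fiber and the local system directly. The proof needs no induction over strata, graph enumeration, smallness estimate or wall-crossing formula.
\end{abstract}

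\maketitle
\tableofcontents

\section{Introduction: intersection Betti numbers in degree zero}

Fix a smooth complex projective curve $C$ of genus $g\ge2$. The semistable bundles on $C$ of rank $r$ and degree $d$ have a projective moduli space $\ms_d(r)$. For $d=1$ this space is smooth, and its Betti numbers are classical \cite{HN,AB}. For $d=0$ it is singular in general, and one asks instead for its intersection Betti numbers.

Kirwan \cite{K} found these numbers in rank 2. The case of arbitrary rank was settled in 2015 by Mozgovoy and Reineke \cite{MoR} and by Meinhardt \cite{Me}, following the method of \cite{MeR}. In that method, a dimension estimate shows that the map from a moduli space of framed objects is virtually small, and this is combined with identities of Donaldson--Thomas theory in a $\lambda$-ring of mixed Hodge modules. A different proof, valid for all reductive groups, uses cohomological Hall induction and vanishing cycles \cite{BDIKP}.

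Felisetti, Szenes and Trapeznikova \cite{FST} approached the problem through the map
\[
\pi\colon\pms_0(r)\to\ms_0(r),
\]
which forgets a line in one fiber of the bundle. Its source is a $\PP^{r-1}$-bundle over $\ms_1(r)$. They determined the supports of $\pi$, the cohomology rings of the relevant fibers, and the local systems of the Decomposition Theorem (Theorem \ref{thm:A} below). From this they derived a recursion for the intersection Betti numbers (Theorem \ref{thm:B}), which, as noted in \cite{MoR}, is also a specialization of the results there.

The purpose of this paper is to prove these two theorems more simply. We rely on two observations.

First, the spaces of Jordan--H\"older filtrations, which cover the fibers of $\pi$, remain a smooth projective family when the stable factors collide. A general weight argument then shows that the collision loci cannot be supports. We never have to compute the cohomology of the fibers over these loci, or to prove that it is pure.

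Second, near a sum of pairwise non-isomorphic stable bundles, the map $\pi$ itself is toric. The cohomology ring of the fiber is therefore given by the Stanley--Reisner presentation. All components of the fiber have, up to sign, the same class in the toric variety, and the local system is the ideal generated by this class. This replaces the purity induction, the Mayer--Vietoris complexes, the enumeration of acyclic graphs based on \cite{ST}, and the excess intersection calculations of \cite{FST}.

Apart from the construction of the moduli spaces and of universal extensions, we quote four general results: the Decomposition Theorem, a consequence of Deligne's theory of weights, Luna's slice theorem, and the presentation of the cohomology of a smooth semiprojective toric variety. No result of \cite{FST,MoR,Me,BDIKP} is used.

Several ideas do come from earlier work. From \cite{FST} we take the statements, the towers of projective bundles and their Euler classes, the description of the local systems as kernels, the idea of comparing a non-abelian fiber with nearby abelian ones, and the concluding sign calculation. A toric interpretation of the cohomology ring of the fiber appears, at the level of presentations, in the appendix of \cite{FST}. The use of Luna slices to describe fibers of framed moduli spaces by quivers is due to Engel and Reineke \cite[Theorem 4.1]{ER}, and was carried over to bundles in \cite{MoR,Me}; our toric model is the multiplicity-one case of this idea. Arguing with weights on a transversal slice is a technique familiar from de Cataldo and Migliorini \cite{dCM}.

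The contents are arranged in the following way.
\begin{itemize}
\item \S\ref{sec:DT} contains a general criterion for supports and the statements of the two theorems, and \S\ref{sec:two} previews the argument in rank 2.
\item In \S\ref{sec:model} we construct the toric model of $\pi$, and in \S\ref{sec:fibers} we read off the cohomology of the abelian fibers.
\item The supports are determined in \S\ref{sec:supports}, and the local systems in \S\ref{sec:locsys}.
\item The recursion is deduced in \S\ref{sec:global}.
\end{itemize}

\section{The Decomposition Theorem and the main results}\label{sec:DT}

Cohomology has rational coefficients, and neighborhoods are taken in the analytic topology. For a graded local system $\ls=\bigoplus_j\ls^j$ on a smooth dense open subset of a variety $Z$, we normalize the intersection complex $IC(Z,\ls)$ so that it restricts to $\bigoplus_j\ls^j[-j]$ on that subset.

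\subsection{Supports and local systems}
Let $f\colon X\to Y$ be a morphism of projective varieties with $X$ smooth, and write $F_y=f^{-1}(y)$. The Decomposition Theorem \cite{BBD} provides an isomorphism
\begin{equation}\label{eq:DT}
Rf_*\Q_X\cong\bigoplus_Z IC(Z,\ls_Z),
\end{equation}
where $Z$ runs over the closed irreducible subvarieties of $Y$, and $\ls_Z$ is a graded local system on a smooth dense open subset of $Z$. Only finitely many $\ls_Z$ are nonzero, and the corresponding $Z$ are the \emph{supports} of $f$.

For $y\in Z$, let $K_y(Z)\subset H^\bullet(F_y)$ consist of the classes which, for some neighborhood $U$ of $y$, extend to a class on $f^{-1}(U)$ vanishing on $f^{-1}(U\setminus Z)$.

\begin{lemma}\label{lem:kernel}
For a general point $y\in Z$, the stalk $\ls_Z|_y$ equals $K_y(Z)$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $Y\setminus Z$ in $Y$. By proper base change, $K_y(Z)$ is the kernel of $\mathcal H^\bullet(\mathcal F)_y\to\mathcal H^\bullet(Rj_*j^*\mathcal F)_y$ for $\mathcal F=Rf_*\Q_X$. We compute this kernel for each summand $\mathcal F=IC(Z',\ls_{Z'})$. If $Z'\not\supset Z$, then $y\notin Z'$ and the source is zero. If $Z'=Z$, the target is zero. If $Z'\supsetneq Z$, then, by Deligne's construction of the intersection complex \cite{GM}, $\mathcal F$ is a truncation $\tau_{\le c}Rj_*j^*\mathcal F$ near $y$, so the map is injective.
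\end{proof}

\subsection{Weights and a criterion for supports}
We need one fact from mixed Hodge theory.

\begin{proposition}[{\cite[Proposition 8.2.7]{D}}]\label{prop:deligne}
Let $F$ be a projective subvariety of a smooth variety $X'$, and let $\widetilde F\to F$ be a surjective morphism from a smooth projective, possibly disconnected, variety. A class in $H^\bullet(X')$ which vanishes on $\widetilde F$ also vanishes on $F$.
\end{proposition}

It implies that a smooth family covering the fibers cannot move off a support.

\begin{proposition}\label{prop:criterion}
Let $Z$ be a support of $f$. Let $\psi\colon\tow\to B$ be a smooth projective morphism to a smooth irreducible variety, with fibers $\tow_b$, and let $h\colon\tow\to X$ and $s\colon B\to Y$ be morphisms such that
\[
h(\tow_b)=F_{s(b)}\quad\text{for every }b\in B.
\]
If $s(B)$ contains a dense open subset of $Z$, then $s(B)\subset Z$.
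\end{proposition}

\begin{proof}
Let $Y'\subset Y$ be a general linear section of codimension $\dim Z$. By Bertini's theorem $X'=f^{-1}(Y')$ is smooth, and $Y'\cap Z$ is a nonempty finite set of general points of $Z$. Let $y=s(b)$ be one of them. By Lemma \ref{lem:kernel}, there are a neighborhood $U$ of $y$ and a class $\alpha\in H^n(f^{-1}(U))$ which is nonzero on $F_y$ and zero on $f^{-1}(U\setminus Z)$. We may assume that $U\cap Y'\cap Z=\{y\}$.

The restriction of $\alpha$ to $X'\cap f^{-1}(U)$ vanishes off $F_y$. By excision it comes from $H^n(X',X'\setminus F_y)$, so $\alpha|_{F_y}$ is the restriction of a class on $X'$. Proposition \ref{prop:deligne} now shows that $h^*\alpha$ is nonzero on $\tow_b$.

Since $R^n\psi_*\Q$ is a local system, $h^*\alpha$ is nonzero on $\tow_{b'}$ for all $b'$ near $b$. This forces $s(b')\in Z$. Thus $s^{-1}(Z)$ contains a neighborhood of $b$, and so equals $B$.
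\end{proof}

\subsection{The structure of the map $\pi$}\label{sec:statement}
We identify the points of $\ms_0(r)$ with polystable bundles. For a partition $\rho=[r_1,\dots,r_k]\vdash r$, let $M_\rho$ be the locus of the sums $V_1\oplus\dots\oplus V_k$ with $V_i$ stable of rank $r_i$ and degree $0$. The \emph{abelian stratum} $\Mab\subset M_\rho$ is the part where the $V_i$ are pairwise non-isomorphic. Both loci are dense in the image $\Mbar$ of the finite morphism
\[
\gamma_\rho\colon\mathcal S_\rho=\ms_0(r_1)\times\dots\times\ms_0(r_k)\to\ms_0(r)
\]
given by direct sum. Over the open subset $\Mab\subset\Mbar$, the map $\gamma_\rho$ is a covering, whose group $\Aut(\rho)\subset\Sigma_k$ consists of the permutations of equal parts. We write $\mu>\rho$ if $\rho$ strictly refines $\mu$, and we put
\[
a_{ij}=r_ir_j(g-1),\qquad w_\rho=\prod_{i<j}(x_i-x_j)^{a_{ij}},\qquad
\phi_A=\prod_{i\in A}x_i^{r_i}\prod_{i\in A,\,j\notin A}(x_i-x_j)^{a_{ij}}.
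\]
Here and below, $A$ denotes a nonempty subset of $\{1,\dots,k\}$.

Fix $p\in C$. Let $W$ be a semistable bundle of rank $r$ and degree $0$, and let $\ell\subset W_p$ be a line. The pair $(W,\ell)$ is \emph{stable} if no proper subbundle of degree $0$ contains $\ell$. We denote the moduli space of stable pairs by $\pms_0(r)$, the forgetful map to $\ms_0(r)$ by $\pi$, and the fiber $\pi^{-1}(V)$ by $F_V$.

\begin{theorem}[\cite{FST}]\label{thm:A}
There are graded local systems $\ls_\rho$ on the strata $\Mab$ for which the following statements hold at every point $V=V_1\oplus\dots\oplus V_k\in\Mab$.
\begin{enumerate}[(i)]
\item $R\pi_*\Q\cong\bigoplus_{\rho\vdash r}IC(\Mbar,\ls_\rho)$. In particular, no support lies in the complement of the abelian strata, and
\[
H^\bullet(F_V)\cong\ls_\rho|_V\oplus\bigoplus_{\mu>\rho}\mathcal H^\bullet\bigl(IC(\overline M_\mu,\ls_\mu)\bigr)_V.
\]
\item $F_V$ is a union of iterated projective bundles. Each summand $V_i$ determines a canonical class $x_i\in H^2(F_V)$, and
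\[
H^\bullet(F_V)=\Q[x_1,\dots,x_k]/I,\qquad I=\langle\phi_A: A\ne\emptyset\rangle.
\]
These rings form the local system on $\Mab$ associated with the covering $\gamma_\rho$ and the action of $\Aut(\rho)$ permuting the variables.
\item $\ls_\rho|_V$ is the ideal of $H^\bullet(F_V)$ generated by $w_\rho$. The classes $w_\rho x_1^{m_1}\cdots x_k^{m_k}$ with $0\le m_i<r_i$ form a basis of it, so $\ls_\rho$ has rank $r_1\cdots r_k$.
\end{enumerate}
\end{theorem}

\subsection{The recursion}
Write $P_t$ and $IP_t$ for the Poincar\'e polynomials of cohomology and of intersection cohomology. The plethystic exponential of a series in $q\,\mathbb Z[t^{\pm1}][[q]]$ is
\[
\Exp\Bigl[\sum_{i,j}c_{ij}t^iq^j\Bigr]=\prod_{i,j}(1-t^iq^j)^{-c_{ij}}.
\]

\begin{theorem}[\cite{FST}; see also \cite{MoR}]\label{thm:B}
We have
\begin{multline*}
1+\sum_{r\ge1}P_{-t}(\PP^{r-1})\,P_{-t}(\ms_1(r))\,(-t)^{(1-g)r^2}q^r\\
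=\Exp\Bigl[\sum_{r\ge1}P_{-t}(\PP^{r-1})\,IP_{-t}(\ms_0(r))\,(-t)^{(1-g)r^2}q^r\Bigr].
\end{multline*}
\end{theorem}

\section{The example of rank 2}\label{sec:two}

This section illustrates the method and is not used later. Let $\rho=[1,1]$. The fiber over $L_1\oplus L_2\in\Mab$ consists of two copies of $\PP^{g-1}$ meeting in a point, one for each order of the Jordan--H\"older factors. In the preimage of a normal slice, these have the classes $(x_1-x_2)^{g-1}$ and $(x_2-x_1)^{g-1}$. The line they span is the stalk of $\ls_\rho$, and exchanging $L_1$ and $L_2$ acts on it by $(-1)^{g-1}$.

When $L_2$ tends to $L_1$, each copy of $\PP^{g-1}$ specializes to the whole fiber over $L_1\oplus L_1$. This fiber can therefore be moved off the locus $\{L\oplus L\}$, which contains no support by Proposition \ref{prop:criterion}.

Hence $H^\bullet(\pms_0(2))$ is the sum of $IH^\bullet(\ms_0(2))\otimes H^\bullet(\PP^1)$ and a shift of the $(-1)^{g-1}$-eigenspace of the involution on $H^\bullet(\mathrm{Jac}(C)^2)$. This gives Kirwan's formula \cite{K} in the form
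\[
(1+t^2)\bigl(P_{-t}(\ms_1(2))-IP_{-t}(\ms_0(2))\bigr)
=\tfrac12t^{2g-2}\bigl((1-t)^{4g}+(-1)^{g-1}(1-t^2)^{2g}\bigr).
\]

\section{The parabolic projection and its toric model}\label{sec:model}

\subsection{The Hecke correspondence}\label{sec:hecke}
Given a bundle $W$ of degree $0$ and a line $\ell\subset W_p$, let $E$ be the bundle of sections of $W$ allowed a simple pole at $p$ in the direction $\ell$. It has degree $1$ and fits into an exact sequence
\[
0\to W\to E\to\C_p\to0.
\]
Subbundles $W'\subset W$ correspond to subbundles $E'\subset E$, with $\deg E'=\deg W'+1$ if $\ell\subset W'_p$ and $\deg E'=\deg W'$ otherwise. So $(W,\ell)$ is stable if and only if $E$ is stable.

Thus $\pms_0(r)$ parametrizes surjections $E\to\C_p$ with $E\in\ms_1(r)$, and is the projectivization of a vector bundle of rank $r$ on $\ms_1(r)$. In particular, it is smooth, projective and irreducible, it carries a universal bundle, and
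\begin{equation}\label{eq:hecke}
P_t(\pms_0(r))=P_t(\PP^{r-1})\,P_t(\ms_1(r)).
\end{equation}
The automorphisms of a stable pair are the scalars. Choosing a generator $v$ of $\ell$, we may therefore regard $\pms_0(r)$ as the fine moduli space of stable pairs $(W,v)$. The map $\pi$ is surjective, since it is proper and its image contains all stable bundles.

\subsection{A toric variety}\label{sec:toric}
Fix $V=V_1\oplus\dots\oplus V_k\in\Mab$, and let $G=\Aut(V)=(\C^*)^k$, with coordinates $z_1,\dots,z_k$. Write $\Ext^1(V,V)=N_0\oplus N$, where
\[
N_0=\bigoplus_i\Ext^1(V_i,V_i),\qquad N=\bigoplus_{i\ne j}N_{ij},\qquad N_{ij}=\Ext^1(V_j,V_i).
\]
By Riemann--Roch, $\dim N_{ij}=a_{ij}$. The torus $G$ acts trivially on $N_0$, by $z_i/z_j$ on $N_{ij}$, and by $z_i$ on the fiber $V_{i,p}$.

To a point $(e,v)\in N\times V_p$ we attach a directed graph on $\{0,1,\dots,k\}$, with an arrow $0\to i$ if $v_i\neq0$ and an arrow $j\to i$ if $e_{ij}\ne0$. Every vertex can be reached from $0$ if and only if $(e,v)$ lies in none of the coordinate subspaces
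\[
\Delta_A=\{(e,v):\ v_i=0\text{ for }i\in A,\ \ e_{ij}=0\text{ for }i\in A,\ j\notin A\}.
\]
A path from $0$ to $i$ gives a monomial of weight $z_i$ which is nonzero at $(e,v)$. So the points outside $\bigcup_A\Delta_A$ have trivial stabilizer and are semistable for the character $z_1\cdots z_k$. The points of $\Delta_A$ are unstable, because the weight of a monomial which is nonzero on $\Delta_A$ has total degree at most $0$ in the $z_i$ with $i\in A$. Consequently,
\[
X_\rho=\Bigl((N\times V_p)\setminus\bigcup\nolimits_A\Delta_A\Bigr)\Big/G
\]
is a smooth toric GIT quotient. Invariant functions do not involve $v$, so there is a projective morphism
\[
\varpi\colon X_\rho\to\cone=N\git G.
\]
Let $F_\rho=\varpi^{-1}(0)$. Let $\Lambda_i$ be the line bundle on $X_\rho$ whose sections are the functions of weight $z_i$, and put $x_i=c_1(\Lambda_i)$.

\subsection{Local structure of $\pi$}

\begin{proposition}\label{prop:model}
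The point $V$ has a neighborhood $U\cong D\times\cone^\circ$ in $\ms_0(r)$, where $D\subset N_0$ is a ball and $\cone^\circ\subset\cone$ is a neighborhood of $0$, such that
\begin{enumerate}[(i)]
\item $U\cap\Mbar=U\cap\Mab=D\times\{0\}$;
\item over $U$, the map $\pi$ is isomorphic to $\mathrm{id}_D\times\varpi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stack $\mathfrak M$ of semistable bundles of rank $r$ and degree $0$ is a quotient $[R/\mathrm{GL}_n]$ of a smooth open subset of a Quot scheme, and $\ms_0(r)=R\git\mathrm{GL}_n$. The orbit corresponding to $V$ is closed, with stabilizer $G$ and normal space $\Ext^1(V,V)$. Luna's slice theorem \cite{Lu} (see \cite{Lz} for this setting) gives an affine $G$-variety $S$ with a fixed point such that $[S/G]\to S\git G$ is an \'etale base change of both maps
\[
\mathfrak M\to\ms_0(r)\qquad\text{and}\qquad[(N_0\oplus N)/G]\to N_0\times\cone,
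\]
with the fixed point going to $V$ and to $0$, respectively.

\'Etale maps are local analytic isomorphisms. We thus obtain $U\cong D\times\cone^\circ$ and an isomorphism
\begin{equation}\label{eq:luna}
\mathfrak M|_U\cong[\Omega/G]
\end{equation}
over $U$, where $\Omega\subset N_0\oplus N$ is the preimage of $D\times\cone^\circ$; we may take $\Omega$ star-shaped. Let $W_{d,e}$, for $(d,e)\in\Omega$, be the corresponding $G$-equivariant family of bundles.

Since $G$ is reductive, the identity of $V_p$ extends over $S$ to an equivariant map from the trivial bundle with fiber $V_p$ to the bundle of fibers at $p$. The locus where this map is not invertible is closed, invariant and misses the fixed point. After shrinking $U$, we therefore have $(W_{d,e})_p=V_p$ equivariantly, and
\begin{equation}\label{eq:preimage}
\pi^{-1}(U)=\{(d,e,v)\in\Omega\times V_p:\ (W_{d,e},v)\text{ is stable}\}/G.
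\end{equation}

(i) The torus $G$ acts on $W_{d,0}$ and splits it into eigenbundles $V_i(d)$ deforming the $V_i$. For $D$ small these are stable and pairwise non-isomorphic, so $D\times\{0\}\subset\Mab$. Conversely, a polystable bundle in $\Mbar$ has at least $k$ summands, so its automorphism group has dimension at least $k$. But $\Aut(W_{d,e})$ is the stabilizer of $e$ in $G$, which has smaller dimension unless $e=0$.

(ii) Suppose that $(e,v)\in\Delta_A$. Let $\lambda(z)\in G$ act by $z^{-1}$ on the $V_i$ with $i\in A$, and trivially on the others. Then $\bar e=\lim_{z\to0}\lambda(z)e$ exists, and the bundles $W_{d,\lambda(z)e}$ extend to a $\C^*$-equivariant family over $\C$. As in any such family (the Rees construction), the vectors of $W_{d,e}$ having a limit under $\lambda$ form a subbundle $W'$, which specializes to the sum of the eigenbundles of nonnegative weight in $W_{d,\bar e}$. This sum is a direct summand of a semistable bundle of degree $0$, so $\deg W'=0$. Moreover, $W'_p=\bigoplus_{j\notin A}V_{j,p}$ is a proper subspace containing $v$. Hence $(W_{d,e},v)$ is not stable.

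It follows that \eqref{eq:preimage} is an open subset of $D\times\varpi^{-1}(\cone^\circ)$. It is nonempty, and it is closed because it is proper over $U$. Finally, $D\times\varpi^{-1}(\cone^\circ)$ is connected, since removing proper linear subspaces does not disconnect $\Omega\times V_p$. So the two spaces are equal.
\end{proof}

\section{The cohomology rings of the abelian fibers}\label{sec:fibers}

\subsection{The components of the fiber}
The invariant monomials on $N$ are the products of monomials along oriented cycles. Thus a point of $X_\rho$ lies in $F_\rho$ exactly when its graph is acyclic, that is, when all its arrows point forward for some ordering $\sigma$ of $\{1,\dots,k\}$. Hence
\[
F_\rho=\bigcup_{\sigma\in\Sigma_k}T_\sigma,\qquad
T_\sigma=\{e_{ij}=0\text{ whenever $i$ precedes $j$ in }\sigma\}\subset X_\rho.
\]
Every $T_\sigma$ contains $\Pi=\{e=0\}=\prod_i\PP(V_{i,p})$.

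\begin{lemma}\label{lem:towers}
The variety $T_\sigma$ is an iterated projective bundle, and its cohomology is generated by $x_1,\dots,x_k$. The class of $T_\sigma$ in $X_\rho$ is $\pm w_\rho$, and so is the class of $\Pi$ in $T_\sigma$.
\end{lemma}

\begin{proof}
Since $a_{ij}=a_{ji}$, renumbering the summands changes $w_\rho$ only by a sign, so we may take $\sigma$ to be the standard ordering. When all arrows point forward, every vertex can be reached from $0$ if and only if $(v_i,e_{i1},\dots,e_{i,i-1})\ne0$ for each $i$. Dividing by the factors of $G$ one at a time, we obtain $T_\sigma$ as a tower whose $i$-th stage is the projectivization of
\[
V_{i,p}\oplus\bigoplus_{j<i}N_{ij}\otimes\Lambda_j^{-1},
\]
with $\mathcal O(1)=\Lambda_i$. This proves the first statement.

The $a_{ij}$ coordinates of $e_{ij}$ are sections of $\Lambda_i\otimes\Lambda_j^{-1}$. Those with $i<j$ cut out $T_\sigma$ transversally in $X_\rho$, and those with $i>j$ cut out $\Pi$ transversally in $T_\sigma$. This proves the second.
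\end{proof}

\subsection{Generators and relations}
We recall the Stanley--Reisner presentation in the form we need.

\begin{proposition}[{\cite[Proposition 2.11 and \S3]{HS}}]\label{prop:SR}
Let $G=(\C^*)^k$ act diagonally on $\C^n$, and suppose that it acts freely on the nonempty semistable locus of some character. Let $X$ be the quotient of this locus. Then $H^\bullet(X)$ is the quotient of $H^\bullet(BG)=\Q[x_1,\dots,x_k]$ by one relation for each component of the unstable locus, namely the product of the weights of the coordinates vanishing on that component. Restriction to the fiber of $X\to\C^n\git G$ over the origin is an isomorphism on cohomology.
\end{proposition}

The relation given by $\Delta_A$ is $\phi_A$. Therefore
\begin{equation}\label{eq:ring}
H^\bullet(F_\rho)=H^\bullet(X_\rho)=\Q[x_1,\dots,x_k]/I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
By Proposition \ref{prop:model}, $\Mab$ is smooth, and over it $\pi$ is locally trivial with fiber $F_\rho$. In view of Lemma \ref{lem:towers} and \eqref{eq:ring}, it remains to check that the classes $x_i$ are canonical and to find their monodromy.

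Let $\mathfrak M_V$ be the fiber of $\mathfrak M\to\ms_0(r)$ over $V$. By \eqref{eq:luna}, it is the quotient by $G$ of a cone in $N$, so restriction to the point $V$ is an isomorphism $H^\bullet(\mathfrak M_V)\to H^\bullet(B\Aut(V))$. Its inverse, followed by pullback along $F_V\to\mathfrak M_V$, is a map
\[
H^\bullet(B\Aut(V))\to H^\bullet(F_V)
\]
which involves no choices. It sends the character by which $\Aut(V)$ acts on $V_i$ to $x_i$.

The same argument applies at each point $d\in D$, where $G=\Aut(W_{d,0})$. So in the trivialization $\pi^{-1}(D)=D\times F_\rho$, the class attached to $V_i(d)$ is $x_i$ for every $d$. Hence a loop in $\Mab$ permutes the classes $x_i$ exactly as it permutes the summands.
\end{proof}

\section{Towers in families and the no-support theorem}\label{sec:supports}

\begin{theorem}\label{thm:supports}
Every support of $\pi$ is equal to $\Mbar$ for some $\rho\vdash r$.
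\end{theorem}

To apply Proposition \ref{prop:criterion}, we build towers of projective bundles for which the $V_i$ need not be distinct. Call a coherent sheaf of degree $1$ \emph{stable} if all its nonzero quotients have positive degree. The sheaf $\C_p$ is stable, and in positive rank these sheaves are precisely the stable bundles of degree $1$.

\begin{lemma}\label{lem:ext}
Let $V'$ be a stable bundle of degree $0$, and let $E$ be a sheaf of degree $1$.
\begin{enumerate}[(i)]
\item If $E$ is stable, then $\Hom(E,V')=0$.
\item In an extension $0\to V'\to E'\to E\to0$, the sheaf $E'$ is stable if and only if $E$ is stable and the extension does not split.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $V'$ has no subsheaf of positive degree. If $E'$ is stable, then so is its quotient $E$, and $V'$ is not a quotient of $E'$. Conversely, let $E$ be stable, let $Q\neq0$ be a quotient of $E'$ of degree at most $0$, and let $Q'\subset Q$ be the image of $V'$. Then $Q'$ and $Q/Q'$ are quotients of $V'$ and of $E$, so both have degree at least $0$, and hence exactly $0$. By stability, $Q=Q'$ and $V'\to Q$ is an isomorphism. This splits the extension.
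\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supports}]
Let $Z$ be a support. The constructible sets $M_\rho$ cover $\ms_0(r)$, so one of them contains a dense open subset of $Z$. Then $Z\subset\Mbar$, and we must prove that $M_\rho\subset Z$.

Let $B\subset\prod_i\pms_0(r_i)$ be the open subset on which all $k$ bundles are stable. It is smooth and irreducible, and it carries universal bundles $\mathcal V_1,\dots,\mathcal V_k$. Their direct sum defines a morphism $s\colon B\to\ms_0(r)$ with image $M_\rho$.

Suppose that a variety $B'$ over $B$ carries a flat family $\mathcal E$ of stable sheaves of degree $1$, and fix $i$. By Lemma \ref{lem:ext}(i) and Riemann--Roch, the spaces $\Ext^1(E,V_i)$, for corresponding members $E$ of $\mathcal E$ and $V_i$ of $\mathcal V_i$, form a vector bundle on $B'$. Its projectivization carries the universal nonsplit extension \cite{La}
\[
0\to\mathcal V_i\otimes\mathcal O(1)\to\mathcal E'\to\mathcal E\to0,
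\]
and $\mathcal E'$ is again a family of stable sheaves by Lemma \ref{lem:ext}(ii).

For $\sigma\in\Sigma_k$, start from the constant family $\C_p$ on $B$, and apply this construction for $i=\sigma(1),\dots,\sigma(k)$ in turn. The result is an iterated projective bundle $\tow^\sigma\to B$ parametrizing the chains of stable sheaves
\[
E_k\twoheadrightarrow\dots\twoheadrightarrow E_1\twoheadrightarrow E_0=\C_p,
\qquad\ker(E_i\to E_{i-1})\cong V_{\sigma(i)}.
\]
Let $\tow=\bigsqcup_\sigma\tow^\sigma$. By \S\ref{sec:hecke}, the composite $E_k\to\C_p$ defines a morphism $h\colon\tow\to\pms_0(r)$. The kernel of this composite has Jordan--H\"older factors $V_1,\dots,V_k$, so $h(\tow_b)\subset F_{s(b)}$.

Conversely, let $E\to\C_p$ be a point of $F_{s(b)}$, and choose a Jordan--H\"older filtration $W_0\supset\dots\supset W_k=0$ of its kernel. The quotients $E_i=E/W_i$ are stable and form such a chain. Thus $h(\tow_b)=F_{s(b)}$, and Proposition \ref{prop:criterion} gives $M_\rho\subset Z$.
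\end{proof}

\section{The calculation of the local systems}\label{sec:locsys}

\begin{proposition}\label{prop:ideal}
For $V\in\Mab$, the subspace $K_V(\Mbar)\subset H^\bullet(F_V)$ is the ideal generated by $w_\rho$. The annihilator of this class in $\Q[x_1,\dots,x_k]$ is $\langle x_1^{r_1},\dots,x_k^{r_k}\rangle$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:model} and excision, $K_V(\Mbar)$ is the image of $H^\bullet(X_\rho,X_\rho\setminus F_\rho)$ in $H^\bullet(X_\rho)=H^\bullet(F_\rho)$. In other words, it consists of the Poincar\'e duals in $X_\rho$ of the homology classes of $F_\rho$.

By \eqref{eq:ring} and Proposition \ref{prop:deligne}, the map $H^\bullet(F_\rho)\to\bigoplus_\sigma H^\bullet(T_\sigma)$ is injective. Dually, $H_\bullet(F_\rho)$ is spanned by the homology of the $T_\sigma$, and so, by Lemma \ref{lem:towers}, by the classes $u\cap[T_\sigma]$ with $u\in\Q[x_1,\dots,x_k]$. The Poincar\'e dual of such a class is $\pm uw_\rho$. This proves the first statement.

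The polynomial $x_i^{r_i}w_\rho$ is a multiple of $\phi_{\{i\}}$, so it vanishes in $H^\bullet(F_\rho)$. Conversely, if $uw_\rho=0$, then Lemma \ref{lem:towers} gives
\[
\int_\Pi uu'=\pm\int_{T_\sigma}uu'w_\rho=0
\]
for every polynomial $u'$. By Poincar\'e duality, $u$ vanishes in
$H^\bullet(\Pi)=\Q[x_1,\dots,x_k]/\langle x_1^{r_1},\dots,x_k^{r_k}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i) and (iii)]
By Theorem \ref{thm:supports}, $R\pi_*\Q=\bigoplus_\rho\mathcal F_\rho$, where $\mathcal F_\rho$ is the term of \eqref{eq:DT} with $Z=\Mbar$. Set $\ls_\rho=\mathcal H^\bullet(\mathcal F_\rho)|_{\Mab}$. This is a direct summand of the local system of part (ii), and so is itself a local system. As $\Mab$ is smooth, $\mathcal F_\rho=IC(\Mbar,\ls_\rho)$. Since $\overline M_\mu$ meets $\Mab$ only for $\mu=\rho$ or $\mu>\rho$, part (i) follows.

The monodromy preserves $w_\rho$ up to sign, so the ideals $\langle w_\rho\rangle\subset H^\bullet(F_V)$ also form a local subsystem. By Lemma \ref{lem:kernel} and Proposition \ref{prop:ideal}, it agrees with $\ls_\rho$ at a general point, and hence on all of the connected variety $\Mab$. The basis in (iii) comes from the second statement of Proposition \ref{prop:ideal}.
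\end{proof}

\section{The global decomposition and the recursion}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, $\ls_\rho$ is associated with the covering $\gamma_\rho$ and the graded representation
\[
L_\rho=\Q w_\rho\otimes\bigotimes_{i=1}^kH^\bullet(\PP^{r_i-1})
\]
of $\Aut(\rho)$. Finite direct images commute with intermediate extension, so $IC(\Mbar,\ls_\rho)=(\gamma_{\rho*}IC(\mathcal S_\rho,\Q)\otimes L_\rho)^{\Aut(\rho)}$. Taking hypercohomology in Theorem \ref{thm:A}(i), we obtain
\begin{equation}\label{eq:global}
H^\bullet(\pms_0(r))\cong\bigoplus_{\rho\vdash r}\bigl(IH^\bullet(\mathcal S_\rho)\otimes L_\rho\bigr)^{\Aut(\rho)}.
\end{equation}

Put $c_n=(g-1)n^2$ and
\[
\mathsf H_n=\bigl(IH^\bullet(\ms_0(n))\otimes H^\bullet(\PP^{n-1})\bigr)[c_n],
\]
where $[c]$ lowers degrees by $c$. Permutations will act on tensor products with the Koszul sign rule. The class $w_\rho$ has degree $c_r-\sum_ic_{r_i}$, and exchanging two adjacent parts equal to $n$ multiplies it by $(-1)^{c_n}$. Such exchanges generate $\Aut(\rho)$, so $\Q w_\rho[c_r]\cong\bigotimes_i\Q[c_{r_i}]$ as graded representations. By the K\"unneth formula, \eqref{eq:global} becomes
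\[
H^\bullet(\pms_0(r))[c_r]\cong\bigoplus_{\rho\vdash r}(\mathsf H_{r_1}\otimes\dots\otimes\mathsf H_{r_k})^{\Aut(\rho)}.
\]
The right-hand side is the rank-$r$ part of the free graded-commutative algebra on $\bigoplus_{n\ge1}\mathsf H_n$, where $\mathsf H_n$ is given rank $n$.

Count an element of degree $i$ and rank $n$ with weight $(-t)^iq^n$. A generator then contributes the factor $(1-t^iq^n)^{-1}$ to the Hilbert series of this algebra if $i$ is even, and the factor $1-t^iq^n$ if $i$ is odd. In both cases the factor is $\Exp[(-t)^iq^n]$. Hence
\[
1+\sum_{r\ge1}P_{-t}(\pms_0(r))(-t)^{-c_r}q^r
=\Exp\Bigl[\sum_{n\ge1}P_{-t}(\PP^{n-1})\,IP_{-t}(\ms_0(n))(-t)^{-c_n}q^n\Bigr],
\]
and substituting \eqref{eq:hecke} gives the theorem.
\end{proof}

\end{document}
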